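\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bo}{\mathring{\beta}}
\newcommand{\bmin}{\mathring{\beta}_{min}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GIC}{GIC}

\title{A Short Proof of the Selection Error Bound\\ for the Screening--Selection Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Screening--Selection algorithm of Pokarowski, Rejchel, So\l tys, Frej and Mielniczuk ranks predictors by the Lasso and cuts the ranking with the Generalized Information Criterion. Its authors bounded its selection error exponentially in subgaussian generalized linear models. We give a short, self-contained proof of this theorem, with slightly better constants. The proof uses one event for the noise, whose probability is estimated by the binomial formula, and one lower bound for the loss, which excludes both submodels and supermodels of the true model. We also reprove the companion bounds for linear models and for general convex contrasts. An example shows that a restriction on the size of the compared models, implicit in the original proof, cannot be dropped.
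\end{abstract}

List of keywords: convex loss, generalized information criterion, Lasso, selection consistency, subgaussian noise

\section{Introduction}

When a regression has many predictors and only a few are relevant, the Lasso recovers the relevant set only under a strong condition on the design \citep{ZY}. Much less is needed for it to rank all relevant predictors above all irrelevant ones \citep{YZ}. It then remains to decide where to cut the ranking. The {\it Screening--Selection} (SS) algorithm of Pokarowski et al.\ \cite{P}, a descendant of the procedure in \cite{PM}, leaves this decision to the Generalized Information Criterion (GIC).

The main theorem of \cite{P}, Theorem~2 there, is an exponential bound on the selection error of SS in generalized linear models (GLM) with subgaussian noise. Its constants are precise enough to give consistency, for sufficiently sparse models, at $\lambda^2\sim 2c^{-1}\sigma^2\log p$. Here $\lambda$ is the penalty, $p$ the number of predictors, $\sigma$ the noise level and $c$ the curvature of the loss. The original proof rests on five lemmas, three of which are devoted to the GIC step.

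In this paper we prove the theorem (Theorem~\ref{glm} below) by a shorter route. There are two simplifications.
\begin{enumerate}
\item A single lower bound for the loss, inequality \eqref{key}, holds at every distance from the true parameter. It replaces the three lemmas on GIC, and no refitted estimator has to be localized.
\item The noise is controlled on the true model and on its supermodels by a single event, with thresholds affine in the number of added predictors. The failure probabilities then factorize and are summed by the binomial formula. No projection is split and no quadratic tail bound is optimized.
\end{enumerate}
The same tools give the bounds of \cite{P} for linear models (Theorem~\ref{lm}) and for convex contrasts (Theorem~\ref{cvx}). No result of \cite{P} is used as an input.

The individual ingredients are known, and the contribution lies in their arrangement. The Lasso estimate in Lemma~\ref{lasso} follows \cite{YZ,HZ,P}, and the Gaussian linearization in Lemma~\ref{tail} is that of \cite{HKZ}, also used in \cite{P}. Extending a bound from a sphere to its exterior by convexity is classical \citep{HP,vdG}. A quadratic-then-linear bound similar to \eqref{key} occurs in the study of the extended BIC in \cite{FD}. Union bounds with model-dependent weights are standard \citep{BM}.

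The closest other analyses do not yield Theorem~\ref{glm}. In \cite{KM} SS is studied for random predictors, with an interpolation argument like that of \cite{P} and a GIC penalty of larger order than $\log p$. In \cite{N} a Group Lasso version is considered in linear models, and only the probability of choosing a submodel is bounded.

Section~\ref{sec:glm} contains the setting and the results for GLM, and Section~\ref{sec:cvx} the extension to convex contrasts. Section~\ref{sec:end} concludes. The proofs are in the appendix, where Subsections~\ref{pf:tail}--\ref{pf:glm} form the complete proof of the main theorem.

\section{Generalized Linear Models with Subgaussian Noise}
\label{sec:glm}

We first recall the assumptions and the algorithm of \cite{P}. Then we state the error bounds and the two lemmas behind them.

\subsection{Models}

Let $X$ be a fixed $n\times p$ matrix with rows $x_i^T$ and columns $x_{.j}$. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|_1,|\cdot|_\infty$ for the $\ell_1$ and $\ell_\infty$ norms, and we normalize $\|x_{.j}\|=1$. A {\it model} is a set $J\subseteq\{1,\dots,p\}$. The corresponding columns form $X_J$, and $H_J$ is the orthogonal projection onto their span.

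The responses $y_1,\dots,y_n$ are independent. For a differentiable function $\gamma$, a vector $\bo\in\mathbb{R}^p$ and $\eps_i=y_i-\Ex y_i$ we assume
\begin{equation}
\label{model}
\Ex y_i=\dot\gamma(x_i^T\bo),\qquad \Ex e^{u\eps_i}\le e^{\sigma^2u^2/2}\quad(u\in\mathbb{R}).
\end{equation}
The true model is $T=\supp\bo$. Its complement is $\bar T$, its size is $t$, and $\bmin=\min_{j\in T}|\bo_j|$. The distance from $T$ to its submodels is measured by
\[
\delta_k=\min_{J\subset T,\ |T\setminus J|=k}\|(I-H_J)X\bo\|^2\quad(1\le k\le t-1),
\qquad \delta=\min_k\frac{\delta_k}{k}.
\]
These definitions presuppose $t\ge2$. Theorem~\ref{lm} also holds for $t=1$, with $\delta=\infty$. Fix $\bar t$ with $t\le\bar t<n\wedge p$ and put
\begin{gather*}
R=\sqrt{\delta_{t-1}},\qquad \M=\{J\supseteq T:\ \rank X_J=|J|\le\bar t\},\\
\mathbb{B}=\{\nu:\ \|X\nu\|\le R\text{ and }\supp\nu\subseteq J\text{ for some }J\in\M\}.
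\end{gather*}
The function $g(\beta)=\sum_i\gamma(x_i^T\beta)$ is assumed to be convex and to satisfy, for some $c\in(0,1]$,
\begin{equation}
\label{strong}
g(\bo+\nu)-g(\bo)-\nu^T\dot g(\bo)\ge\frac c2\|X\nu\|^2\qquad(\nu\in\mathbb{B}).
\end{equation}

\subsection{The Fitting Algorithm}

The loss is $\ell(\beta)=g(\beta)-y^TX\beta$. For $\lambda>0$ let
\[
\ell_J=\inf\{\ell(\beta):\supp\beta\subseteq J\},\qquad \GIC(J)=\ell_J+\lambda^2|J|/2 .
\]
As in \cite{P}, Algorithm~\ref{alg} is taken to be well defined, so the Lasso has a solution and the $\ell_J$ are finite. Ties may be broken arbitrarily. The rank restriction in the last step is discussed in Remark~\ref{cap}.

\begin{algorithm}[h]
\caption{SS}
\label{alg}
\begin{algorithmic}
\STATE {\bf Screening.} Find a minimizer $\hb$ of $\ell(\beta)+\lambda|\beta|_1$.
\STATE List $\supp\hb$ by decreasing $|\hb_j|$. Let $\J$ consist of the nonempty initial segments of this list.
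\STATE {\bf Selection.} Return a minimizer $\hat T$ of $\GIC(J)$ over $J\in\J$ with $\rank X_J\le\bar t$.
\end{algorithmic}
\end{algorithm}

\subsection{The Selection Error Bound}

Put $G(\nu)=\dot g(\bo+\nu)-\dot g(\bo)$. For $a\in(0,1)$ the sign-restricted cone and its invertibility factor are
\begin{gather*}
\mathcal{C}_a=\Big\{\nu:\ |\nu_{\bar T}|_1\le\frac{1+a}{1-a}|\nu_T|_1,\ \ \nu_jG_j(\nu)\le0\text{ for }j\in\bar T\Big\},\\
\zeta_a=\inf_{0\ne\nu\in\mathcal{C}_a}\frac{|G(\nu)|_\infty}{|\nu|_\infty}.
\end{gather*}
We say that $\hb$ {\it separates} if $\min_{j\in T}|\hb_j|>\max_{j\in\bar T}|\hb_j|$. In that case $T\in\J$, and every other member of $\J$ is a nonempty proper subset or a proper superset of $T$.

\begin{lemma}
\label{lasso}
Let $a\in(0,1)$ and $2(1+a)\lambda<\zeta_a\bmin$. If $|X^T\eps|_\infty\le a\lambda$, then $\hb$ separates.
\end{lemma}

The exponents below are expressed through
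\[
\psi(b)=1-b+b\log b,
\]
which decreases from $1$ to $0$ on $(0,1)$. Given $a_1\in(1/2,1)$, set
\[
b=1-a_1,\qquad a_2=\psi(b),\qquad a_3=2-1/a_1,\qquad a_4=\sqrt{a_1a_2}.
\]
The numbers $a_1,\dots,a_4$ are the same as in \cite{P}.

\begin{theorem}
\label{glm}
Suppose that \eqref{model} and \eqref{strong} hold and that
\begin{equation}
\label{range}
\frac{2\sigma^2\log p}{a_1a_2a_3c}\vee\frac{\sigma^2t}{b^2c}\le\lambda^2<
\frac{c\,\delta_{t-1}}{4(\bar t-t)}\wedge\frac{c\,\delta}{(\sqrt b+\sqrt{1+b})^2}\wedge\frac{\zeta_{a_4}^2\bmin^2}{4(1+a_4)^2}.
\end{equation}
Then
\[
\Pb(\hat T\ne T)\le3.5\exp\Big(-\frac{a_2b\,c\lambda^2}{2\sigma^2}\Big).
\]
\end{theorem}

\begin{remark}
Theorem~2 of \cite{P} has $16(\bar t-t)$, $(1+\sqrt{2b})^2$ and $4.5$ in place of $4(\bar t-t)$, $(\sqrt b+\sqrt{1+b})^2$ and $3.5$. For every $b\in(0,1)$,
\begin{equation}
\label{roots}
(\sqrt b+\sqrt{1+b})^2=1+2b+2\sqrt{b+b^2}<(1+\sqrt{2b})^2 .
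\end{equation}
Thus Theorem~\ref{glm} implies that result, and with it the consistency statement in \cite[Corollary~1]{P}.
\end{remark}

\begin{remark}
\label{cap}
In \cite{P} the algorithm is displayed without the condition $\rank X_J\le\bar t$, but the proofs of Theorems~2 and~4 there cover only supermodels that satisfy it. The condition is needed. Subsection~\ref{pf:ex} gives an example in which all assumptions hold and the unrestricted algorithm fails with probability one.

What we prove is that, with the stated probability, $T$ belongs to $\J$ and has strictly smaller GIC than every other member of rank at most $\bar t$. So the bound also holds under the restriction $|J|\le\bar t$. For the unrestricted algorithm it bounds the probability of returning a wrong model of rank at most $\bar t$.
\end{remark}

\subsection{The Selection Error Bound in Linear Models}

For $\gamma(\eta)=\eta^2/2$ neither the lower bound on $\lambda$ in terms of $t$ nor the rank restriction is required.

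\begin{theorem}
\label{lm}
Suppose that \eqref{model} holds with $\gamma(\eta)=\eta^2/2$. Let $a>0$ satisfy $a^2\le1-(1+\log(2\log p))/(2\log p)$, and let
\[
\frac{2\sigma^2\log p}{a^4}\le\lambda^2<\frac{\delta}{(1+a)^2}\wedge\frac{\zeta_a^2\bmin^2}{4(1+a)^2}.
\]
Then, with or without the rank restriction,
\[
\Pb(\hat T\ne T)\le3.5\exp\Big(-\frac{a^2(1-a^2)\lambda^2}{2\sigma^2}\Big).
\]
\end{theorem}

This contains \cite[Theorem~3]{P}, which has $\delta/4$ in place of $\delta$ and $5$ in place of $3.5$.

\subsection{Tail Bounds for the Noise}

Both theorems use only the following facts about $\eps$.

\begin{lemma}
\label{tail}
Assume \eqref{model} and let $x>0$.
\begin{itemize}
\item[(i)] If $\|u\|=1$, then $\Pb(u^T\eps\ge x)\le e^{-x^2/(2\sigma^2)}$.
\item[(ii)] If $b\in(0,1)$ and $H$ is an orthogonal projection with $\rank H\le2bx$, then $\Pb(\|H\eps\|^2\ge2\sigma^2x)\le e^{-\psi(b)x}$.
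\end{itemize}
\end{lemma}

Part (ii) accounts for the constants in both theorems. It is applied with $b=1-a_1$ in Theorem~\ref{glm} and with $b=1/(2\log p)$ in Theorem~\ref{lm}.

\section{General Convex Contrasts}
\label{sec:cvx}

Now let $\ell(\beta)=\sum_i\phi(x_i^T\beta,y_i)$ be convex in $\beta$, and let $\bo$ minimize $\Ex\ell$. The algorithm and the objects $T,\delta_k,\delta,R,\M,\mathbb{B}$ are defined as before. Here and in the appendix we write
\[
f(\nu)=\ell(\bo+\nu)-\ell(\bo).
\]
The fluctuations of $f$ are measured by
\[
Z(r)=\sup_{|\nu|_1\le r}|f(\nu)-\Ex f(\nu)|,\qquad
U_J(r)=\sup_{\supp\nu\subseteq J,\ \|X\nu\|\le r}|f(\nu)-\Ex f(\nu)| .
\]
The compatibility factor $\kappa_a$ is the infimum of $\|X\nu\|^2/|\nu_T|_1^2$ over nonzero $\nu$ with $|\nu_{\bar T}|_1\le\frac{1+a}{1-a}|\nu_T|_1$.

The assumptions are those of \cite[Section~3]{P}. First, for some $c_1,c_2\in(0,1]$,
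\begin{equation}
\label{margin}
\Ex f(\nu)\ge\frac{c_1}2\|X\nu\|^2\quad(|\nu|_1\le\bmin),\qquad
\Ex f(\nu)\ge\frac{c_2}2\|X\nu\|^2\quad(\nu\in\mathbb{B}).
\end{equation}
Second, there are $L,K_1,\dots,K_4>0$ such that for all $J\in\M$
\begin{align}
\Pb(Z(r)>rx)&\le e^{-K_2x^2/(K_1L)^2}&&\big(0<r\le\bmin,\ x\ge K_1L\sqrt{\log(2p)}\big),\label{Z}\\
\Pb(U_J(r)>rx)&\le e^{-K_4x^2/(K_3L)^2}&&\big(0<r\le R,\ x\ge K_3L\sqrt{|J|}\big).\label{U}
\end{align}

\begin{theorem}
\label{cvx}
Assume \eqref{margin}--\eqref{U}. Let $a_1,a_2\in(0,1)$ be arbitrary and suppose that
\begin{align*}
\lambda^2&\ge L^2\max\Big(\frac{4K_1^2\log(2p)}{a_1^2},\ \frac{32K_3^2\log p}{K_4c_2},\ \frac{K_3^2t}{a_2c_2},\ \frac{16K_3^2(t+1)}{c_2}\Big),\\
\lambda^2&\le\min\Big(\frac{c_2\delta}{(1+\sqrt{2a_2})^2},\ \frac{c_2\delta_{t-1}}{4(\bar t-t)},\ \frac{(1-a_1)^2c_1^2\kappa_{a_1}^2\bmin^2}{16}\Big).
\end{align*}
Then
\[
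\Pb(\hat T\ne T)\le4\exp\Big[-\frac{\lambda^2}{L^2}\min\Big(\frac{a_1^2K_2}{4K_1^2},\ \frac{K_4c_2}{32K_3^2},\ \frac{a_2K_4c_2}{K_3^2}\Big)\Big].
\]
\end{theorem}

This is \cite[Theorem~4]{P} in the explicit form given in the appendix of that paper, with $4$ in place of $4.5$.

\section{Conclusions}
\label{sec:end}

The error bound for SS in GLM follows from the optimality conditions of the Lasso, one convexity inequality and one weighted union bound. The shorter argument loses nothing in the exponent and admits a somewhat wider range of penalties. Linear models and convex contrasts can be treated along the same lines. The rank restriction is unnecessary in the linear model, but it must be kept in the general statement.

\appendix
\section{Proofs and an Example}

If $h$ is convex and $h(0)=0$, then
\begin{equation}
\label{ray}
h(\nu)\ge h(\tau\nu)/\tau\qquad(0<\tau\le1).
\end{equation}
In particular, a positive lower bound for $h$ on a sphere centred at $0$ remains valid outside that sphere.

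\subsection{Proof of Lemma~\ref{tail}}
\label{pf:tail}

By independence, $\Ex e^{v^T\eps}\le e^{\sigma^2\|v\|^2/2}$ for every $v\in\mathbb{R}^n$. Markov's inequality with $v=xu/\sigma^2$ gives (i). For (ii), take $\xi\sim N(0,I_n)$ independent of $\eps$. Integrating the second expression below first in $\xi$, or first in $\eps$, we get
\[
\Ex e^{(1-b)\|H\eps\|^2/(2\sigma^2)}=\Ex e^{\sqrt{1-b}\,\xi^TH\eps/\sigma}
\le\Ex e^{(1-b)\|H\xi\|^2/2}=b^{-(\rank H)/2}\le b^{-bx}.
\]
By Markov's inequality the probability is at most $b^{-bx}e^{-(1-b)x}=e^{-\psi(b)x}$. \qed

\subsection{Proof of Lemma~\ref{lasso}}

Let $\nu=\hb-\bo$. Since $X^Ty=\dot g(\bo)+X^T\eps$, the optimality conditions for the Lasso read $G(\nu)=X^T\eps-\lambda z$, where $|z|_\infty\le1$ and $z_j\hb_j=|\hb_j|$. Hence $|G(\nu)|_\infty\le(1+a)\lambda$. For $j\in\bar T$ we have $\nu_j=\hb_j$, so $\nu_jG_j(\nu)\le-(1-a)\lambda|\nu_j|$. The gradient of a convex function is monotone, and therefore
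\[
0\le\nu^TG(\nu)\le(1+a)\lambda|\nu_T|_1-(1-a)\lambda|\nu_{\bar T}|_1 .
\]
Thus $\nu\in\mathcal{C}_a$ and $|\nu|_\infty\le(1+a)\lambda/\zeta_a<\bmin/2$, which gives separation. \qed

\subsection{Proof of Theorem~\ref{glm}}
\label{pf:glm}

Since $\delta>0$, no column of $X_T$ is a combination of the others, so $T\in\M$. A superset of $T$ of rank at most $\bar t$ that is not in $\M$ has the same span as a smaller member of $\M$, and hence a larger GIC. Also $\ell_T\le\ell(\bo)$. It follows that $\hat T=T$ whenever $\hb$ separates and
\begin{equation}
\label{goal}
\ell_J-\ell(\bo)>(t-|J|)\lambda^2/2\qquad\text{for $J\in\M\setminus\{T\}$ and for $\emptyset\ne J\subsetneq T$.}
\end{equation}

\medskip\noindent{\bf The event.} Put $\Lambda=c\lambda^2/(2\sigma^2)$ and $q=e^{-a_2b\Lambda}$. As $a_1a_3=a_1-b$, the two lower bounds in \eqref{range} say that
\[
e^{-a_1a_2\Lambda}\le q/p,\qquad t\le2b^2\Lambda .
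\]
For $J\in\M$ write $m=|J\setminus T|$ and $w_J=b+a_1m$, and define
\[
E=\big\{|X^T\eps|_\infty\le a_4\lambda\big\}\cap\big\{\|H_J\eps\|^2<c\lambda^2w_J\text{ for all }J\in\M\big\}.
\]
By Lemma~\ref{tail}(i) and $c\le1$, the first condition fails with probability at most $2pe^{-a_1a_2\Lambda}\le2q$. Next, $2ba_1\Lambda\ge2b^2\Lambda\ge t\ge1$ gives $|J|=t+m\le2b\Lambda w_J$. By Lemma~\ref{tail}(ii) with $x=\Lambda w_J$, the condition for $J$ fails with probability at most $e^{-a_2\Lambda w_J}\le q(q/p)^m$. Summing over the sets $J\setminus T$, we obtain
\[
\Pb(E^c)\le2q+q(1+q/p)^p\le(2+e^q)q .
\]
Hence $\Pb(E^c)\le3.5q$, because $e^q<1.5$ if $q\le1/3$, and $3.5q>1$ otherwise. On $E$ the Lasso separates by Lemma~\ref{lasso}. It remains to check \eqref{goal} on $E$.

\medskip\noindent{\bf The inequality.} For $J\in\M$, $\supp\nu\subseteq J$ and $d=\|X\nu\|$,
\begin{equation}
\label{key}
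f(\nu)\ge d\Big(\frac c2(d\wedge R)-\|H_J\eps\|\Big).
\end{equation}
Indeed, $f(\nu)$ is the left side of \eqref{strong} minus $(H_J\eps)^TX\nu$, so for $d\le R$ this is the Cauchy--Schwarz inequality. For $d>R$ apply \eqref{ray} with $\tau=R/d$.

\medskip\noindent{\bf Supermodels.} Let $J\in\M\setminus\{T\}$ and $s=\|H_J\eps\|$. Since $w_J\le m\le\bar t-t$, we have $s^2<c\lambda^2m\le c^2R^2/4$. The right side of \eqref{key} is therefore nonnegative for $d\ge R$. For $d\le R$ it equals $cd^2/2-sd\ge-s^2/(2c)$. Thus
\[
\ell_J-\ell(\bo)\ge-s^2/(2c)>-m\lambda^2/2 .
\]

\noindent{\bf Submodels.} Let $\emptyset\ne J\subsetneq T$ and $k=t-|J|$, and let $\nu=\beta-\bo$ with $\supp\beta\subseteq J$. Then $d^2\ge\delta_k\ge k\delta$ and $R^2\ge(t-1)\delta\ge k\delta$. By \eqref{range}, $\rho=\sqrt{c\delta}/\lambda$ exceeds $\sqrt b+\sqrt{1+b}$, so $\rho(\rho-2\sqrt b)>1$. Apply \eqref{key} to the model $T$, for which $\|H_T\eps\|<\lambda\sqrt{cb}\le\lambda\sqrt{kcb}$. This gives
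\[
f(\nu)\ge\frac{d\lambda\sqrt{kc}}2\,(\rho-2\sqrt b)\ge\frac{k\lambda^2}2\,\rho(\rho-2\sqrt b).
\]
The last expression does not depend on $\beta$ and exceeds $k\lambda^2/2$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem~\ref{lm}}

As in \cite{P}, we use the explicit formula $\ell_J=-\|H_Jy\|^2/2$. Put $\Lambda=\lambda^2/(2\sigma^2)$ and $q=e^{-a^2(1-a^2)\Lambda}$, so that $e^{-a^2\Lambda}\le q/p$. By Lemmas~\ref{lasso} and~\ref{tail}(i), separation fails with probability at most $2q$. Let $J\ne T$ be a superset or a nonempty subset of $T$, and let $m=|J\triangle T|$. We claim that
\[
\Pb\big(\GIC(J)\le\GIC(T)\big)\le e^{-a^2\Lambda m}\le(q/p)^m .
\]

If $J\supset T$, the event is $\|(H_J-H_T)\eps\|^2\ge m\lambda^2$, and $H_J-H_T$ is a projection of rank at most $m$. Lemma~\ref{tail}(ii) applies with $b=1/(2\log p)$ and $x=m\Lambda$, since $p\ge2$ and $\Lambda\ge\log p$. The assumption on $a$ is exactly $a^2\le\psi(b)$, so the claim follows.

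If $J\subset T$, the event is $\|(H_T-H_J)y\|\le\lambda\sqrt m$. Put $\mu=(H_T-H_J)X\bo$ and $u=\mu/\|\mu\|$, and note that $\|\mu\|\ge\sqrt{m\delta}>(1+a)\lambda\sqrt m$. Since $\|(H_T-H_J)y\|\ge u^Ty=\|\mu\|+u^T\eps$, the event implies $-u^T\eps\ge a\lambda\sqrt m$. The claim follows from Lemma~\ref{tail}(i).

Summing over the nonempty sets $J\triangle T$ bounds the selection error by $2q+(1+q/p)^p-1\le(2+e^q)q$. We conclude as before. \qed

\subsection{Proof of Theorem~\ref{cvx}}

The reduction to separation and \eqref{goal} is still valid, because $\ell$ depends on $\beta$ only through $X\beta$. Let $4q$ denote the asserted bound. For $1\le k\le t-1$ put $r_k=\sqrt{k\delta}$. For $J\in\M\setminus\{T\}$ put $m=|J\setminus T|$ and $r_J=\lambda\sqrt{m/c_2}$. These radii are at most $R$. Consider the conditions
\[
Z(\bmin)\le\frac{a_1\lambda\bmin}2,\qquad U_T(r_k)\le k\lambda\sqrt{a_2c_2\delta},\qquad U_J(r_J)\le\frac{m\lambda^2}4 .
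\]
They correspond to $x=a_1\lambda/2$ in \eqref{Z}, and to $x=\lambda\sqrt{a_2c_2k}$ and $x=\lambda\sqrt{c_2m}/4$ in \eqref{U}. These values are admissible by the lower bounds on $\lambda$ and by $|J|\le(t+1)m$. The failure probabilities are at most $q$, $q^k$ and $(q/p)^m$, respectively. Their sum is at most $q+q/(1-q)+e^q-1$. This is less than $4q$ for $q\le1/4$, and for larger $q$ there is nothing to prove. Assume now that all the conditions hold.

\medskip\noindent{\bf Separation.} We adapt the argument of \cite[Theorem~6.4]{BG}. The convex function $h(\nu)=f(\nu)+\lambda(|\bo+\nu|_1-|\bo|_1)$ vanishes at $0$. For $|\nu|_1=\bmin$ and $s=|\nu_T|_1$, \eqref{margin} and the triangle inequality give
\[
h(\nu)\ge\frac{c_1}2\|X\nu\|^2+(1-a_1)\lambda\bmin-2\lambda s .
\]
This is positive if $s<(1-a_1)\bmin/2$. Otherwise $|\nu_{\bar T}|_1\le\frac{1+a_1}{1-a_1}s$, so $\|X\nu\|^2\ge\kappa_{a_1}s^2$. Minimizing over $s$ then yields
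\[
h(\nu)\ge(1-a_1)\lambda\bmin-2\lambda^2/(c_1\kappa_{a_1})>0 .
\]
By \eqref{ray}, $|\hb-\bo|_1<\bmin$. For $j\in T$ and $i\in\bar T$ we get $|\hb_j|-|\hb_i|\ge\bmin-|\hb-\bo|_1>0$.

\medskip\noindent{\bf Supermodels.} Let $\supp\nu\subseteq J\in\M\setminus\{T\}$. In the ball $\|X\nu\|\le r_J$ we have $f(\nu)\ge c_2\|X\nu\|^2/2-m\lambda^2/4$. This is positive on the boundary, so $f$ is positive outside the ball. Hence $\ell_J-\ell(\bo)\ge-m\lambda^2/4>-m\lambda^2/2$.

\medskip\noindent{\bf Submodels.} Put $\rho=\sqrt{c_2\delta}/\lambda$. By \eqref{roots}, $\rho>\sqrt{a_2}+\sqrt{1+a_2}$. If $\supp\nu\subseteq T$ and $\|X\nu\|=r_k$, then
\[
f(\nu)\ge\frac{c_2k\delta}2-k\lambda\sqrt{a_2c_2\delta}=\frac{k\lambda^2}2\rho(\rho-2\sqrt{a_2})>\frac{k\lambda^2}2 .
\]
By \eqref{ray} the same bound holds for $\|X\nu\|\ge r_k$. This covers every $\nu=\beta-\bo$ with $\beta$ supported on a subset of $T$ of size $t-k$, and \eqref{goal} follows. \qed

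\subsection{Necessity of the Rank Restriction}
\label{pf:ex}

This example is not used in the proofs. Take $n=p=4$, $t=2$, $\bar t=3$, $\sigma=1$ and $c=3/8$. Fix $a_1$, and choose $\lambda$ so large that the lower bounds in \eqref{range} hold and the error bound of \cite[Theorem~2]{P} is below one. Let $e_1,\dots,e_4$ be the standard basis and $e_0=(e_2-e_3)/\sqrt2$. For a small $v>0$ put $\alpha=\sqrt{1/2-v^2}$ and
\begin{gather*}
x_{.1}=e_1,\qquad x_{.2}=(e_2+e_3)/\sqrt2,\\
x_{.3}=\alpha(x_{.1}+x_{.2})+v(e_0+e_4),\qquad x_{.4}=\alpha(x_{.1}+x_{.2})+v(e_0-e_4).
\end{gather*}
The matrix $X$ is invertible and has unit columns. With $\theta=1/(4\lambda^2)$ and a large $B$, chosen after $v$, let
\[
\gamma(\eta)=\theta\eta^2/2+(\eta-1/\theta)_+^2/2,\qquad\bo=(B,B,0,0)^T,
\]
and let $\eps=\pm e_4$ with equal probabilities.

\medskip\noindent{\bf The assumptions hold.} We have $R^2=\delta=B^2$. For $\nu\in\mathbb{B}$ the vector $u=X\nu$ satisfies $|u_i|\le B$ and $u_4^2\le u_2^2+u_3^2$. If $B\ge5/\theta$ and $i\le3$, then $\ddot\gamma\ge1$ on the first half of the segment from $x_i^T\bo$ to $x_i^T\bo+u_i$. By Taylor's formula the left side of \eqref{strong} is at least $\frac38\sum_{i\le3}u_i^2\ge\frac3{16}\|u\|^2$, as required. Moreover, $\nu^TG(\nu)\ge\theta\|X\nu\|^2$ for all $\nu$, so $\zeta_{a_4}$ has a positive lower bound independent of $B$. For large $B$ all upper bounds on $\lambda$ hold, both here and in \cite{P}.

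\medskip\noindent{\bf The unrestricted algorithm fails.} The vector
\[
\hat\eps=\lambda(x_{.1}+x_{.2})-\lambda(2\alpha-1)e_0/v
\]
satisfies $x_{.j}^T\hat\eps=\lambda$ for all $j$. Define $\nu$, which does not depend on $B$, by $X\nu=\eps/\theta-\hat\eps/(1+\theta)$. Taking scalar products with $e_0$ and $e_4$ gives
\[
\nu_3+\nu_4=\frac{\lambda(2\alpha-1)}{(1+\theta)v^2},\qquad|\nu_3-\nu_4|=\frac1{\theta v},
\]
so $\nu_3,\nu_4>0$ for small $v$. For large $B$ all coordinates of $\beta=\bo+\nu$ are positive and $y_i-\dot\gamma(x_i^T\beta)=\hat\eps_i$ for all $i$. Thus $\beta$ satisfies the optimality conditions, and by strict convexity it is the only Lasso solution. Hence the full model $F=\{1,2,3,4\}$ belongs to $\J$.

Both $T$ and $F$ fit the first three observations exactly, while on the fourth $F$ lowers the loss by $1/(2\theta)=2\lambda^2$. So $\GIC(F)=\GIC(T)-\lambda^2$, and without the rank restriction $T$ is never selected.

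\end{document}
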